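\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{Def}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}

\title{Chasing Submodular Objectives, Simply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchbinder, Naor and Wajc showed that changing monotone submodular objectives can be chased in polynomial time, under cardinality or partition constraints, with approximation ratio $1-1/e-\eps$ and competitive recourse $O(\eps^{-1}\log(d/\eps))$. Here $d$ is the largest number of elements available at one time. Their proof combines positive body chasing, a randomized separation oracle, and a negatively associated online rounding scheme.

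\medskip
We give a short proof of this theorem that invokes no outside result. The algorithm repeatedly tests one random linear inequality. When the test fails, it randomly overwrites some elements of its solution, and it stops after a random number of tests. The approximation ratio comes from one integral. The recourse and the running time both come from one logarithmic potential.
\end{abstract}

\section{Introduction}\label{sec:intro}

When an optimization problem changes over time, we would like to keep a good solution while editing it rarely. The number of edits is called \emph{recourse}. Some input sequences force many edits and others force few, so it is natural to compare with the fewest edits possible in hindsight \cite{BBLS23}. Buchbinder, Naor and Wajc \cite{BNW25} brought this benchmark to submodular maximization, through the following problem.

\begin{center}
\fbox{\begin{minipage}{0.95\linewidth}
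\textbf{The Submodular Objectives Chasing Problem (partition constraints):}\\
A ground set $E$ is split into parts, and each part $P$ has a capacity $k_P$. A set is \emph{feasible} if it has at most $k_P$ elements in every part $P$. At time $t=1,\dots,T$ the algorithm learns a set $E_t\subseteq E$, a non-negative monotone submodular function $f_t$ on $E_t$, and a target $V_t$ that some feasible subset of $E_t$ reaches. It answers with a feasible set $S_t\subseteq E_t$. It is \emph{$\alpha$-approximate} if $\E[f_t(S_t)]\ge\alpha V_t$ for all $t$, and \emph{$c$-competitive} if
\[
\sum_t\E\big[|S_t\oplus S_{t-1}|\big]\le c\cdot OPT_R .
\]
Here $OPT_R$ is the minimum of $\sum_t|O_t\oplus O_{t-1}|$ over \emph{offline solutions}, meaning sequences of feasible sets $O_t\subseteq E_t$ with $f_t(O_t)\ge V_t$.
\end{minipage}}
\end{center}

As usual, $S_0=O_0=\emptyset$ and the input is fixed before the algorithm draws its random bits. A cardinality constraint is a partition constraint with one part. We write $d\triangleq\max_t|E_t|$. The algorithm is told neither $d$ nor $T$.

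\subsection{Our Main Results}

We give a new proof of the main theorem of \cite{BNW25}.

\begin{thm}[{\cite[Theorem 1.1]{BNW25}}]\label{thm:main}
Fix $\eps>0$. Under cardinality or partition constraints, monotone submodular objectives can be chased by a randomized polynomial-time algorithm that is $(1-1/e-\eps)$-approximate and $O(\eps^{-1}\log(d/\eps))$-competitive. The algorithm accesses the functions $f_t$ only through value queries.
\end{thm}

The approximation ratio is optimal for polynomially many value queries \cite{NW78}, and for constant $\eps$ so is the order of the competitive ratio \cite{BNW25}.

The original proof has three stages. It runs the positive body chasing algorithm of Bhattacharya, Buchbinder, Levin and Saranurak \cite{BBLS23} on a relaxation with exponentially many constraints. It then opens up that algorithm to obtain polynomial time, using a new randomized separation procedure. Finally, it rounds by a coupling of Keyfitz \cite{Key51}, and bounds the rounded value using negative association and submodular dominance.

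Our proof needs no chasing theorem, projection step, probability amplification or correlation inequality. It consists of two short lemmas about one loop (Section~\ref{sec:loop}), followed by a count and the standard copying of elements (Section~\ref{sec:chasing}).

\subsection{Technical Overview}

It suffices to treat \emph{simple} partitions, in which every capacity is one. We maintain a random set $S$ whose parts are independent, together with its marginals $x_i=\Pr[i\in S]$.

\smallskip\noindent\textbf{Testing.}
We sample a linear inequality that every offline solution satisfies, and move only when $\x$ violates it by a margin. The sample is drawn so that $1-1/e$ times the expected left-hand side is a lower bound on the expected value of $S$ itself. No loss from rounding remains to be analyzed.

\smallskip\noindent\textbf{Overwriting.}
After a failed test, we add a little mass to each element and renormalize each part. The same step can be carried out on $S$: each element overwrites its part with probability proportional to the added mass. The expected recourse is then at most twice this mass. Meanwhile, a logarithmic distance to the offline solution drops by $\eps^2/2$, whichever inequality was sampled. This bounds the number of failed tests with certainty.

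\smallskip\noindent\textbf{Stopping.}
We never certify that $\x$ is good. Since few tests can fail, a random test in a long run is likely to pass. We simply stop just before it.

\subsection{Further Related Work}

\paragraph{Competitive recourse.}
The closest work is \cite{BNW25}. From it we take the plan of testing random inequalities of Wolsey's type \cite{Wol82}, and of bounding the number of violated ones through the recourse analysis. That plan builds on Vondr\'ak \cite{Von07} and on Gupta and Levin \cite{GL20}. Feldman, Kehne, Levin and Sarkar \cite{FKLS26} recently handled matroids, matchings and knapsacks. They also rely on positive body chasing and on the separation result of \cite{BNW25}, and for partition constraints their ratio is $(1-1/e)^2-\eps$. We know of no other proof of Theorem~\ref{thm:main}.

\paragraph{Origins of the ingredients.}
Our contribution is the way the pieces fit together, and each piece has a history. Sampling a scale $z$ with density proportional to $e^z$ is due to Zhang et al.~\cite{ZDC22}, following the non-oblivious local search of Filmus and Ward \cite{FW14}. It has been used under partition constraints to bound dynamic regret, with entropic updates \cite{ZWY25} and with one independent draw per part \cite{ZSJ25}. Lemma~\ref{lem:value} is essentially their calculation. Updating multiplicatively only upon a mistake, against a shifting target, comes from Winnow and its tracking version \cite{Lit88,AW98}; see \cite{BB00} for the link to movement costs. A shift of order $\eps/d$ and an entropic potential also drive \cite{BBLS23}. Our overwriting rule is weighted reservoir sampling \cite{Cha82}, and random stopping is the usual online-to-batch conversion \cite{HW95}.

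\section{Main Technical Background}\label{sec:prelims}

Write $f(i\mid A)\triangleq f(A\cup\{i\})-f(A)$. A function $f$ is monotone and submodular exactly when
\begin{equation}\label{eq:dr}
f(i\mid A)\ge f(i\mid B)\ge0\qquad\text{for all $A\subseteq B$ and all $i$.}
\end{equation}
Adding the elements of a set $O$ to a set $R$ one at a time gives
\begin{equation}\label{eq:wolsey}
f(R)+\sum_{i\in O}f(i\mid R)\ge f(R\cup O)\ge f(O).
\end{equation}
The truncation $\min\{1,f\}$ also satisfies \eqref{eq:dr}, because its marginals are $\min\{f(i\mid A),\max\{0,1-f(A)\}\}$.

Let $P_i$ denote the part containing $i$. For a vector $\mathbf{v}$ and a set $A$, let $v(A)\triangleq\sum_{i\in A}v_i$.

\begin{Def}
Let $\x\in\R_+^E$ satisfy $x(P)\le1$ for every part $P$. A random set with distribution $\calD(\x)$ takes at most one element from each part, independently across parts, and takes element $i$ with probability $x_i$.
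\end{Def}

We count arithmetic operations and draws of random reals at unit cost. Appendix~\ref{app:bits} explains how to count bits instead.

\section{Test-and-Overwrite}\label{sec:loop}

In this section all capacities are one and $\eps\in(0,1/2)$. Algorithm~\ref{alg:main} gives the whole procedure. We call an iteration of its inner loop a \emph{round}, and a round with $W<1-2\eps$ an \emph{update}.

\begin{algorithm}[ht]
\caption{Test-and-Overwrite}\label{alg:main}
\begin{algorithmic}[1]
\State $S\gets\emptyset$ and $\x\gets\mathbf{0}$.
\For{time $t=1,2,\dots$}
  \State $S\gets S\cap E_t$, and $x_i\gets0$ for all $i\notin E_t$.\label{line:zero}
  \If{$E_t\ne\emptyset$ and $V_t>0$}
    \State Let $f\triangleq\min\{1,f_t/V_t\}$, $\delta_t\triangleq\eps/|E_t|$ and $N_t\triangleq\lceil2\eps^{-3}|E_t|\ln(1+1/\delta_t)\rceil$.
    \State Draw $\tau$ uniformly from $\{0,\dots,N_t-1\}$.
    \For{$\tau$ rounds}
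      \State Draw $z\in[0,1]$ with density $e^z/(e-1)$, and then $R\sim\calD(z\x)$.\Comment{Test}
      \State Let $c_i\triangleq f(i\mid R\setminus P_i)$ for $i\in E_t$, and $W\triangleq f(R)+\sum_{i\in E_t}c_ix_i$.
      \If{$W<1-2\eps$}\Comment{Overwrite}
        \State Let $a_i\triangleq\eps c_i(x_i+\delta_t)$ for $i\in E_t$, and $a_i\triangleq0$ otherwise.
        \State $x_i\gets(x_i+a_i)/(1+a(P_i))$ for all $i\in E_t$.
        \For{each part $P$ that meets $E_t$, independently}
          \State Pick at most one element of $P$, picking $i$ with probability $a_i/(1+a(P))$.\label{line:coin}
          \State If $i$ was picked, $S\gets(S\setminus P)\cup\{i\}$.\label{line:overwrite}
        \EndFor
      \EndIf
    \EndFor
  \EndIf
  \State Output $S_t\gets S$.
\EndFor
\end{algorithmic}
\end{algorithm}

Clearly $S_t$ is a feasible subset of $E_t$. Updates preserve $x(P)\le1$, so $\calD(z\x)$ is well defined. The vector $\x$ depends on the draws of $\tau$, $z$ and $R$, but never on $S$.

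\begin{obs}\label{obs:law}
Conditioned on all draws of $\tau$, $z$ and $R$, we have $S\sim\calD(\x)$ after line~\ref{line:zero} and after every round.
\end{obs}
\begin{proof}
The only randomness left is in line~\ref{line:coin}, so the parts of $S$ are independent. The equality $\Pr[i\in S]=x_i$ holds initially and survives line~\ref{line:zero}. An update picks nothing from $P_i$ with probability $1/(1+a(P_i))$, so afterwards $\Pr[i\in S]=(x_i+a_i)/(1+a(P_i))$.
\end{proof}

Our first lemma says that the test measures the value of $S$. Let $G(\x)\triangleq\E_{A\sim\calD(\x)}[f(A)]$.

\begin{lem}[Value]\label{lem:value}
A round that starts at $\x$ satisfies $G(\x)\ge(1-1/e)\cdot\E[W]$.
\end{lem}
\begin{proof}
Fix a part $P$. Conditioning on the draws outside $P$ gives
\[
G(\x)=\E_{A\sim\calD(\x)}\Big[f(A\setminus P)+\sum_{i\in P\cap E_t}x_i\,f(i\mid A\setminus P)\Big].
\]
The law of $A\setminus P$ does not depend on the coordinates in $P$, so $\partial_iG(\x)=\E_{A\sim\calD(\x)}[f(i\mid A\setminus P_i)]$. By the chain rule, the polynomial $h(z)\triangleq G(z\x)$ satisfies $h(z)+h'(z)=\E[W\mid z]$. Hence
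\[
(e-1)\,\E[W]=\int_0^1e^z\big(h(z)+h'(z)\big)\,dz=e\,h(1)-h(0)\le e\,G(\x).\qedhere
\]
\end{proof}

Our second lemma says that an update is cheap and moves $\x$ toward every set that reaches the target. For a set $O$ and $\delta>0$, define the potential
\[
\Phi_\delta(O,\x)\triangleq\sum_{i\in O}\ln\frac{1+\delta}{x_i+\delta}.
\]
Each term of this sum lies between $0$ and $\ln(1+1/\delta)$.

\begin{lem}[Progress]\label{lem:progress}
Let $O\subseteq E_t$ be feasible with $f_t(O)\ge V_t$, and let $0<\delta\le\delta_t$. Every update at time $t$ has $a(E_t)\le\eps$ and decreases $\Phi_\delta(O,\x)$ by at least $\eps^2/2$.
\end{lem}
\begin{proof}
Put $b\triangleq1-f(R)\le1$, and note that $0\le c_i\le1$. By \eqref{eq:dr}, \eqref{eq:wolsey} and $f(O)=1$,
\begin{equation}\label{eq:opt}
c(O)\ge\sum_{i\in O}f(i\mid R)\ge b.
\end{equation}
The failed test says that $\sum_ic_ix_i<b-2\eps$. Since $\delta_t|E_t|=\eps$,
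\begin{equation}\label{eq:mass}
a(E_t)=\eps\sum_{i\in E_t}c_ix_i+\eps\delta_t\,c(E_t)\le\eps(b-\eps)\le\eps.
\end{equation}
Let $\x'$ be the updated vector. As $\delta\le\delta_t$, every $i\in O$ satisfies
\[
x_i'+\delta\ge\frac{x_i+\delta+a_i}{1+a(P_i)}\ge(x_i+\delta)\cdot\frac{1+\eps c_i}{1+a(P_i)}.
\]
Now use $u-u^2/2\le\ln(1+u)\le u$ for $u\ge0$. The term of $i$ in the potential drops by at least $(\eps-\eps^2/2)c_i-a(P_i)$. The elements of $O$ lie in distinct parts, so by \eqref{eq:opt} and \eqref{eq:mass} the total drop is at least
\[
(\eps-\eps^2/2)\,c(O)-a(E_t)\ \ge\ (\eps-\eps^2/2)\,b-\eps(b-\eps)\ \ge\ \eps^2/2.\qedhere
\]
\end{proof}

\section{Chasing Submodular Objectives}\label{sec:chasing}

We apply Lemma~\ref{lem:progress} twice. Over the whole input it bounds the recourse. Within one time step it shows that most tests pass.

\begin{thm}\label{thm:simple}
For simple partitions and $\eps\in(0,1/2)$, Algorithm~\ref{alg:main} is $(1-1/e-2\eps)$-approximate and $4\eps^{-1}\ln(1+d/\eps)$-competitive. It makes $O(d^2\eps^{-3}\log(d/\eps))$ value queries per time step and runs in polynomial time.
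\end{thm}
\begin{proof}
\textbf{Recourse.} Fix an optimal offline solution $O_1,\dots,O_T$. Let $\delta\triangleq\eps/d$, which is at most every $\delta_t$, and let $L\triangleq\ln(1+1/\delta)$. We follow $\Phi_\delta(O_t,\x)$, which starts at zero and is never negative.

At time $t$, first replace $O_{t-1}$ by $O_t$. This raises the potential by at most $L\cdot|O_t\setminus O_{t-1}|$. Line~\ref{line:zero} then leaves it unchanged, because $O_t\subseteq E_t$. Each update lowers it by at least $\eps^2/2$. Therefore every execution has at most $2\eps^{-2}L\cdot OPT_R$ updates.

An update inserts at most $a(E_t)\le\eps$ elements into $S$ in expectation. Since $S$ starts empty, there are no more deletions than insertions. The expected recourse is thus at most $4\eps^{-1}L\cdot OPT_R$.

\smallskip\noindent\textbf{Approximation.} If $E_t=\emptyset$ or $V_t\le0$, every feasible subset of $E_t$ reaches the target. Otherwise, imagine running all $N=N_t$ rounds of time $t$. Let $\x^m$ be the vector after $m$ rounds, and let $W_m$ be the value of $W$ in the next round, for $m=0,\dots,N-1$.

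The potential $\Phi_{\delta_t}(O_t,\x)$ stays between $0$ and $|E_t|\ln(1+1/\delta_t)$. By Lemma~\ref{lem:progress} and the choice of $N$, at most $\eps N$ of these rounds are updates. All other rounds have $W_m\ge1-2\eps$, and $W_m\ge0$ always. The actual algorithm stops at $\x^\tau$ for an independent uniform $\tau$. So Observation~\ref{obs:law} and Lemma~\ref{lem:value} give
\[
\E[f(S_t)]=\frac1N\sum_{m<N}\E[G(\x^m)]\ge\Big(1-\frac1e\Big)\frac1N\sum_{m<N}\E[W_m]\ge\Big(1-\frac1e\Big)(1-\eps)(1-2\eps).
\]
The last expression is at least $1-1/e-2\eps$, and $f_t\ge V_t\cdot f$.

\smallskip\noindent\textbf{Running time.} Time $t$ has fewer than $N_t$ rounds. Each takes $O(|E_t|)$ value queries and $O(|E_t|)$ arithmetic operations.
\end{proof}

\paragraph{General capacities.}
It remains to split each part into unit slots. We open only as many slots as the input has needed so far, which keeps the competitive ratio independent of the capacities.

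\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps<1-1/e$, since otherwise the empty set suffices. Give each part $P$ \emph{slots} numbered $1,\dots,k_P$. Give each $i\in P$ a copy $(i,j)$ in slot $j$ of $P$, for every $j\le k_P$. The slots form a simple partition of the copies. For a set $A$ of copies, let $\pi(A)$ be the set of elements with a copy in $A$. At time $t$, put $n_t\triangleq\max_{s\le t}|E_s|$ and
\[
E_t'\triangleq\big\{(i,j)\;\big|\;i\in E_t,\ j\le\min\{k_{P_i},n_t\}\big\},\qquad f_t'\triangleq f_t\circ\pi .
\]
Then $|E_t'|\le d^2$, and $f_t'$ inherits \eqref{eq:dr} from $f_t$.

Every offline solution $(O_t)$ lifts to the instance $(E_t',f_t',V_t)$ with the same recourse. At time $t$, remove the copies of the elements of $O_{t-1}\setminus O_t$. Then place each element of $O_t\setminus O_{t-1}$ in the first empty slot of its part $P$. The number of this slot is at most $|O_t\cap P|\le\min\{k_P,n_t\}$. As $n_t$ never decreases, the copy stays available for as long as its element stays in the solution. Hence the new instance is valid, and its optimal recourse is at most $OPT_R$.

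Run Algorithm~\ref{alg:main} on the new instance with parameter $\eps/2$, and report $\pi(S_t)$ whenever it outputs $S_t$. This is a feasible subset of $E_t$ of value $f_t'(S_t)$, and $|\pi(S_t)\oplus\pi(S_{t-1})|\le|S_t\oplus S_{t-1}|$. By Theorem~\ref{thm:simple}, the result is a polynomial-time $(1-1/e-\eps)$-approximate algorithm with competitive ratio
\[
8\eps^{-1}\ln(1+2d^2/\eps)=O\big(\eps^{-1}\log(d/\eps)\big).\qedhere
\]
\end{proof}

\section{Summary and Open Questions}

Under partition constraints, a single loop does the work of fractional chasing, separation and rounding. The heavier tools of \cite{BNW25} yield further results that we do not recover, including a fractional algorithm for all matroids and a cutting plane method for general polytopes.

\paragraph{Beyond partitions.}
Our argument uses the constraint in two ways: an inserted element knows whom to evict, and the parts remain independent. Is there a random exchange rule for general matroids that satisfies analogues of Lemmas~\ref{lem:value} and~\ref{lem:progress}? It would extend Theorem~\ref{thm:main} to all matroids.

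\appendix
\section{Finite Precision}\label{app:bits}

Suppose that $\eps$, the targets and the oracle answers are rational. We check that Algorithm~\ref{alg:main} can be run with fair random bits, in expected time polynomial in $1/\eps$ and the length of the input so far.

\paragraph{The vector.}
Within a part $P$, store $x_i=w_i/B$ with integers $w_i$ and $B$. In an update, let $Q$ be a common denominator of the numbers $\eps c_i$ and $\eps c_i\delta_t$. It has polynomially many bits, however large $B$ is. The new numerators $QB(x_i+a_i)$ and the new denominator $QB(1+a(P))\le2QB$ are integers. So an update adds only polynomially many bits. Draws with rational probabilities can be made exactly in expected polynomial time, and $N_t$ may be replaced by any integer between $N_t$ and $2N_t$.

\paragraph{The scale.}
We have $z=\ln(1+(e-1)U)$ for a uniform $U\in[0,1]$. From logarithmically many bits of $U$, compute a rational $\tilde z\in[0,1]$ with $|\tilde z-z|\le\eps/|E_t|$, and use it in place of $z$. This changes the law of $R$ by at most $|\tilde z-z|\cdot x(E_t)\le\eps$ in total variation.

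Lemma~\ref{lem:progress} holds for every $R$, so the recourse bound is unchanged, and still at most $\eps N_t$ of $N_t$ tests fail. If the modified test passes at $\x$ with probability $p$, then the exact test passes with probability at least $p-\eps$. Lemma~\ref{lem:value} then gives $G(\x)\ge(1-1/e)(1-2\eps)(p-\eps)$. Averaging over the rounds, the approximation ratio is at least $(1-1/e)(1-2\eps)^2\ge1-1/e-3\eps$. Rescaling $\eps$ restores Theorem~\ref{thm:main}.

\end{document}
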